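\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ad}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ii}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The shape of a hydraulic fracture]{The shape of a hydraulic fracture: global minimality of the penny-shaped crack, asymptotic behavior and applications}
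\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hydraulic fracture, special functions of bounded deformation, free discontinuity problem, isoperimetric inequality, ray transform}

\begin{document}

\begin{abstract}
We minimize the energy of a fluid-filled crack of prescribed volume in a prestressed three-dimensional isotropic solid, with no restriction on the geometry or the topology of the crack. We assume that the least compressive stress is simple and that the crack faces resist slip. For Poisson ratio $1/3$, and for all volumes above an explicit threshold, we prove that the only global minimizer is Sneddon's penny-shaped crack orthogonal to the least stress. For every Poisson ratio, almost minimizers converge to this crack as the volume tends to infinity. The main tool is a sharp isoperimetric inequality for non-planar cracks.
\end{abstract}

\maketitle
\tableofcontents

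\section{Introduction}

In the variational approach to fracture of Francfort and Marigo \cite{FM}, the crack is selected by energy minimization. Building on \cite{FI}, Caroccia and Van Goethem \cite{CVG} proved that damage energies with a low-order potential $F$ have a $\Gamma$-limit of this kind. When $F$ vanishes in the sound material, the limit has the form
\begin{equation}\label{CVGlimit}
\int \mathbb A e(u)\cdot e(u)\dd y+\gamma\Hh^2(J_u)
+\int_{J_u}\Big(a\sqrt{\mathbb A([u]\odot\nu)\cdot([u]\odot\nu)}+F_\infty([u]\odot\nu)\Big)\dd\Hh^2 ;
\end{equation}
see \cite{CC} for related approximation results. Their first application is hydraulic fracturing, and the recession function $F_\infty$ can describe a pressure on the crack faces, a resistance to slip, or a penalty on interpenetration.

Models of this type are meant to predict the shape of the crack, and for a fluid injected into a homogeneous rock the expected shape is classical. By the principle of Hubbert and Willis \cite{HW}, the crack is flat and orthogonal to the least compressive stress. Within its plane it is a disc, opened according to the solution of Sneddon \cite{Sn} and Sack \cite{Sa}. This penny-shaped crack is the starting point of the engineering theory \cite{AMK,SD}, and Sneddon's solutions are the benchmark for variational simulations \cite{BCY}.

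To our knowledge, this picture has not been derived from a three-dimensional model in which the crack is free. The evolutions constructed in \cite{ADMT,Al} have cracks in a prescribed plane. Among subsets of one plane the disc is optimal by symmetrization (see \cite{GE}), because the problem is then a scalar one for the half-Laplacian. That reduction is lost if the crack may bend, branch, or split into pieces at different heights. More generally, it is hard to prove that a given crack with a free edge is a minimizer. For the planar scalar crack tip this is the theorem of Bonnet and David \cite{BD}; see \cite{LLN} for the situation in planar elasticity.

In the present paper we work in the whole of $\R^3$, prescribe the fluid volume $\int_{J_u}[u]\cdot\nu\dd\Hh^2=V$ as in \cite{BCY}, and minimize over special functions of bounded deformation. The energies considered include \eqref{CVGlimit} with a potential describing the in situ stress. They also include Griffith's energy with Tresca friction and non-interpenetration.

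Our main result, Theorem \ref{thm:min}, concerns Poisson ratio $1/3$. It states that \emph{the penny-shaped crack orthogonal to the least stress is the unique global minimizer} as soon as its net pressure is below $\frac{24}{25}\delta$. When the resistance to slip is large, $\delta$ is the gap between the two smallest principal stresses. The theorem follows from a sharp isoperimetric inequality between volume, area and elastic energy, valid for arbitrary rectifiable cracks (Theorem \ref{thm:iso}). For all other Poisson ratios we prove that the same crack is selected in the limit $V\to\infty$ (Theorem \ref{thm:asy}). Exact minimality at finite volume is not proved for those ratios.

The proof has three parts.
\begin{itemize}
\item[(i)] The sum of the longitudinal jumps of $u$ along a line defines a function on the space of lines. This function vanishes on lines that miss the crack, and the elastic energy controls its $H^{1/2}$ seminorm.
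\item[(ii)] On each family of parallel lines within one plane we apply a sharp one-dimensional inequality. This bounds the opening of the crack in terms of the chords of its shadows, that is, of its projections onto a fixed plane.
\item[(iii)] The resulting average over chords is anisotropic, so that symmetrization of the shadows does not give the sharp constant. We replace it by an isotropic average. The error is then paid for by the area which a non-flat crack loses in projection, through tilt or overlap.
\end{itemize}

Part (i) is a form of the Reshetnyak formula for the longitudinal ray transform \cite{Sh}; the relation between this transform and eigenstrains is used in strain tomography \cite{We}. The decomposition of a fractional seminorm according to directions also underlies the affine inequalities of \cite{HL}, and chord integrals are classical in integral geometry \cite{San}. The main new ingredients are Lemma \ref{lem:plane} and Proposition \ref{prop:geo}, which carry out (iii). The known results that we need are collected in the Appendix.

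\section{Notations and preliminaries}

We write $y=(y',y_3)\in\R^2\times\R$, and we call a plane or a disc \emph{horizontal} if it is orthogonal to $e_3$. Matrices carry the Frobenius product and norm, and $z\odot\nu=\frac12(z\otimes\nu+\nu\otimes z)$. The push-forward of a measure by a map $f$ is denoted by $f_\#$. For $v\in L^2(\R^d)$ we set
\[
\hat v(\zeta)=\int v(x)e^{-ix\cdot\zeta}\dd x,\qquad |v|_{1/2}^2=(2\pi)^{-d}\int|\zeta|\,|\hat v(\zeta)|^2\dd\zeta .
\]
The latter is a constant multiple of $\iint|v(x)-v(\tilde x)|^2|x-\tilde x|^{-d-1}\dd x\dd\tilde x$.

We refer to \cite{ACDM} for the space $SBD$. If $u\in SBD_{\rm loc}(\R^3)$, its jump set $J_u$ is countably rectifiable, with unit normal $\nu$ and jump $[u]$. Its distributional symmetric gradient is
\[
Eu=e(u)\mathcal L^3+E^ju,\qquad E^ju=[u]\odot\nu\,\Hh^2\llcorner J_u .
\]
The admissible displacements are
\[
\Ad=\big\{u\in SBD_{\rm loc}(\R^3)\ :\ e(u)\in L^2(\R^3),\ \Hh^2(J_u)<\infty,\ [u]\in L^1(J_u;\Hh^2)\big\}.
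\]

\subsection{Settings of the problem}

Let $\lambda,\mu$ be Lam\'e coefficients with $\mu>0$ and $3\lambda+2\mu>0$. Poisson ratio $1/3$ corresponds to $\lambda=2\mu$. The plane strain modulus is $E'=4\mu(\lambda+\mu)/(\lambda+2\mu)$. Given a toughness $\gamma>0$, for $u\in\Ad$ we define
\begin{gather*}
W(u)=\int_{\R^3}\Big(\mu|e(u)|^2+\frac\lambda2(\tr e(u))^2\Big)\dd y,\qquad \Vol(u)=\int_{J_u}[u]\cdot\nu\dd\Hh^2,\\
\Phi(u)=W(u)+\gamma\Hh^2(J_u)+\int_{J_u}g([u],\nu)\dd\Hh^2 .
\end{gather*}
To state the hypothesis on $g$ we introduce
\begin{equation}\label{defD}
D(z,\nu)=z'\cdot\nu'+7\big(|z|-z\cdot\nu\big),\qquad \Dd(u)=\int_{J_u}D([u],\nu)\dd\Hh^2 .
\end{equation}

\begin{assumption}[On the density $g$]\label{ass}
The function $g:\R^3\times S^2\to(-\infty,+\infty]$ is Borel, $g(-z,-\nu)=g(z,\nu)$, and there are $\sigma\in\R$ and $\delta>0$ such that
\begin{itemize}
\item[1)] $g(be_3,e_3)=\sigma b$ for all $b\ge0$;
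\item[2)] $g(z,\nu)\ge\sigma\,z\cdot\nu+\delta D(z,\nu)$ for all $(z,\nu)$.
\end{itemize}
\end{assumption}

\begin{remark}\label{rmk:D}
Since $D=(|z|-z_3\nu_3)+6(|z|-z\cdot\nu)$, we have $D\ge0$ and
\begin{equation}\label{Dcontrols}
\big|z\odot\nu-|z|\,e_3\otimes e_3\big|^2\le2|z|\big(|z|-z_3\nu_3\big)\le 2|z|D(z,\nu).
\end{equation}
For a purely opening jump $z=b\nu$, $b\ge0$, we have $D=b|\nu'|^2$. Let $S$ be an in situ stress, counted positive in compression, with eigenvalues $\sigma_1\ge\sigma_2>\sigma_3$ and $Se_3=\sigma_3e_3$. On purely opening jumps, the work $S\nu\cdot z$ done against $S$ satisfies 1) and 2) with $\sigma=\sigma_3$ and $\delta=\sigma_2-\sigma_3$. The second term in \eqref{defD} asks in addition for some resistance to slip and to interpenetration. Examples are given in Section \ref{sec:app}.
\end{remark}

For $V,R>0$ we denote by $u_{V,R}\in\Ad$ \emph{Sneddon's displacement}, recalled in Lemma \ref{lem:sneddon}. Its jump set is the disc $\{|y'|<R,\ y_3=0\}$, and
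\begin{equation}\label{sneddon}
[u_{V,R}]=\frac{3V}{2\pi R^3}\sqrt{R^2-|y'|^2}\;e_3,\qquad \Vol(u_{V,R})=V,\qquad W(u_{V,R})=\frac{3E'V^2}{32R^3}.
\end{equation}
Optimizing the radius gives
\[
m(V):=\min_{R>0}\Big(\frac{3E'V^2}{32R^3}+\gamma\pi R^2\Big)=\frac53\gamma\pi R_V^2,\qquad R_V=\Big(\frac{9E'V^2}{64\pi\gamma}\Big)^{1/5},
\]
and $R_V$ is the only optimal radius. We set $m(0)=0$. The \emph{net pressure} of this crack is
\[
P_V:=m'(V)=\frac{4m(V)}{5V}=\Big(\frac{\pi\gamma E'}{4R_V}\Big)^{1/2}.
\]
We write $u\simeq v$ if $u(\cdot+y_0)-v$ is an infinitesimal rigid motion for some $y_0\in\R^3$.

\subsection{Main Theorems}

Assumption \ref{ass} is in force whenever $\Phi$ appears.

\begin{theorem}\label{thm:min}
Let $\lambda=2\mu$, and let $V>0$ satisfy
\begin{equation}\label{threshold}
P_V<\tfrac{24}{25}\,\delta ,
\end{equation}
which holds in particular if $R_V\ge\gamma E'/\delta^2$. Then
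\[
\min\{\Phi(u)\ :\ u\in\Ad,\ \Vol(u)=V\}=\sigma V+m(V),
\]
and $u$ is a minimizer if and only if $u\simeq u_{V,R_V}$.
\end{theorem}

This is a consequence of the following isoperimetric inequality.

\begin{theorem}\label{thm:iso}
Let $u\in\Ad$ and $\Hh^2(J_u)=\pi R^2>0$. Assume that $\lambda=2\mu$, or that $\Dd(u)=0$. Then
\begin{equation}\label{iso}
\Vol(u)-\frac56\,\Dd(u)\le\Big(\frac{32R^3}{3E'}\,W(u)\Big)^{1/2},
\end{equation}
with equality if and only if $u\simeq u_{V,R}$ for some $V>0$.
\end{theorem}

For general Lam\'e coefficients we have an asymptotic statement. Let $V_*$ be the volume for which $R_{V_*}=1$, and set $u_*=u_{V_*,1}$.

\begin{theorem}\label{thm:asy}
For all $\mu>0$ and $3\lambda+2\mu>0$ the following assertions hold.
\begin{itemize}
\item[a)] As $V\to\infty$,
\[
\inf\{\Phi(u)\ :\ u\in\Ad,\ \Vol(u)=V\}=\sigma V+(1+o(1))\,m(V).
\]
\item[b)] Let $v_k\in\Ad$ satisfy $V_k:=\Vol(v_k)\to\infty$ and $\Phi(v_k)\le\sigma V_k+(1+o(1))m(V_k)$. Then there are $y_k\in\R^3$ such that $u_k(y)=R_{V_k}^{-1/2}v_k(y_k+R_{V_k}y)$ satisfies $e(u_k)\to e(u_*)$ in $L^2(\R^3)$ and
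\[
E^ju_k\rightharpoonup E^ju_*,\qquad \Hh^2\llcorner J_{u_k}\rightharpoonup\Hh^2\llcorner J_{u_*}
\]
in duality with bounded continuous functions.
\end{itemize}
\end{theorem}

Section \ref{sec:slice} contains the estimates on the elastic energy, and Section \ref{sec:geo} the geometric inequality. They are combined in Section \ref{sec:min} to prove Theorems \ref{thm:iso} and \ref{thm:min}. Theorem \ref{thm:asy} is proved in Section \ref{sec:asy}.

\section{Slicing of the elastic energy}\label{sec:slice}

\subsection{The energy forced by the jump}

Fix $u\in\Ad$. For $\xi\ne0$ let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$, and set
\[
X(\xi)=\Pi_\xi\,\widehat{E^ju}(\xi)\,\Pi_\xi,\qquad \Nn(u)=\frac1{3(2\pi)^3}\int_{\R^3}\big(2|X|^2+|\tr X|^2\big)\dd\xi .
\]
The function $X$ is bounded and continuous on $\R^3\setminus\{0\}$.

\begin{lemma}\label{lem:energy}
We have $\Nn(u)\le\frac43\|e(u)\|_{L^2}^2$ and
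\begin{equation}\label{WQ}
W(u)\ge(2\pi)^{-3}\int_{\R^3}Q(X)\dd\xi,\qquad Q(X):=\mu|X|^2+\frac{\lambda\mu}{\lambda+2\mu}|\tr X|^2\ge0 .
\end{equation}
If $\lambda=2\mu$ or $\Dd(u)=0$, then $W(u)\ge\frac{E'}2\Nn(u)$.
\end{lemma}

\begin{proof}
The distribution $Eu$ is tempered and satisfies Saint-Venant's relation $\operatorname{curl}(\operatorname{curl}Eu)^T=0$. In Fourier variables this reads $\Pi_\xi\widehat{Eu}\,\Pi_\xi=0$. Hence $\Pi_\xi\widehat{e(u)}\Pi_\xi=-X$ almost everywhere. The first bound follows, because $|\tr X|^2\le2|X|^2$.

With $c=\widehat{e(u)}\xi\cdot\xi/|\xi|^2$ we have
\begin{equation}\label{minc}
\mu|\widehat{e(u)}|^2+\tfrac\lambda2|\tr\widehat{e(u)}|^2\ge\mu|X|^2+\mu|c|^2+\tfrac\lambda2|c-\tr X|^2\ge Q(X).
\end{equation}
The last inequality is an equality for $c=\lambda\tr X/(\lambda+2\mu)$. Plancherel's theorem gives \eqref{WQ}.

If $\lambda=2\mu$, then $E'=3\mu$ and $Q(X)=\frac{E'}6(2|X|^2+|\tr X|^2)$. If $\Dd(u)=0$, then by \eqref{Dcontrols} $X$ is a multiple of $\Pi_\xi e_3\otimes\Pi_\xi e_3$. Thus $|X|=|\tr X|$, and the same formula for $Q(X)$ holds.
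\end{proof}

\subsection{Lines, planes and shadows}

Let $K\subset J_u$ be a $\sigma$-compact set with $\Hh^2(J_u\setminus K)=0$. For $p\in\R^2$ put
\[
\bar p=(p,1),\qquad \pi_p(y)=y'-y_3p,\qquad \Omega_p=\pi_p(K),\qquad G_p=(\pi_p)_\#\big(E^ju\,\bar p\cdot\bar p\big).
\]
Thus $\Omega_p\subset\R^2$ is the shadow of the crack in the direction $\bar p$, and $G_p$ is a finite measure concentrated on $\Omega_p$. The set $\{(x,p):x\in\Omega_p\}$ is $\sigma$-compact, hence measurable.

For $n\in S^1$ and $s\in\R$ let $\ell_{n,s}=\{x\in\R^2:x\cdot n=s\}$. Given also $t\in\R$, the plane $\{y'\cdot n-ty_3=s\}$ has unit normal $\omega$ and orthonormal tangent vectors $d_1,d_2$ given by
\[
\omega=\frac{(n,-t)}{\sqrt{1+t^2}},\qquad d_1=\frac{(tn,1)}{\sqrt{1+t^2}},\qquad d_2=(n^\perp,0).
\]
We parametrize the directions in this plane by $q\in\R$, setting
\begin{equation}\label{pntq}
p=p(n,t,q)=tn+q\sqrt{1+t^2}\,n^\perp,\qquad\text{so that}\qquad \bar p=\sqrt{1+t^2}\,(d_1+qd_2).
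\end{equation}
For every $q$ the plane is $\pi_p^{-1}(\ell_{n,s})$.

We denote by $\Ex$ the average over $(n,t)$, where $n$ is uniform on $S^1$ and $t$ is independent of $n$, with density $\frac8{3\pi}(1+t^2)^{-3}$. Note that $\Ex\, t^2=\frac13$. We denote by $\av\cdot_0$ and $\av\cdot_1$ the averages over $q$ with the probability densities
\[
\rho_0(q)=\frac2\pi(1+q^2)^{-2},\qquad \rho_1(q)=\frac{15}{16}(1+q^2)^{-7/2}.
\]
The next proposition shows that the elastic energy produces $\rho_0$. We shall see in Section \ref{sec:geo} that symmetrization requires $\rho_1$.

\begin{proposition}\label{prop:slice}
For a.e.\ $p$, the measure $G_p$ is a function in $L^1\cap H^{1/2}(\R^2)$ which vanishes a.e.\ outside $\Omega_p$. Moreover, with a universal constant $C$,
\begin{gather}
\int_{\R^2}(1+|p|^2)^{-3}|G_p|_{1/2}^2\dd p\le C\,\Nn(u),\label{rough}\\
\frac\pi8\,\Ex\int_\R\Big\langle\,\big|G_p|_{\ell_{n,s}}\big|^2_{1/2}\Big\rangle_0\dd s=\Nn(u).\label{sharp}
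\end{gather}
\end{proposition}

\begin{proof}
Let $\theta=\bar p/|\bar p|$. The map $\zeta\mapsto\xi=(\zeta,-p\cdot\zeta)$ sends $\R^2$ onto $\theta^\perp$, with $\dd\zeta=\theta_3\dd\Hh^2(\xi)$, and
\[
\widehat{G_p}(\zeta)=\theta_3^{-2}\,X(\xi)\theta\cdot\theta .
\]
For a nonnegative function $f$ of the pairs $\xi\perp\theta$, polar coordinates and rotation invariance give
\[
\fint_{S^2}\int_{\theta^\perp}|\xi|f(\xi,\theta)\dd\Hh^2(\xi)\dd\theta=\frac12\int_{\R^3}\fint_{S^2\cap\xi^\perp}f(\xi,\theta)\dd\theta\dd\xi .
\]
The mean of $|X\theta\cdot\theta|^2$ over the circle $S^2\cap\xi^\perp$ is $\frac18(2|X|^2+|\tr X|^2)$. Therefore
\begin{equation}\label{resh}
\fint_{S^2}\int_{\theta^\perp}|\xi|\,|X\theta\cdot\theta|^2\dd\Hh^2\dd\theta=\frac3{16}(2\pi)^3\Nn(u).
\end{equation}
Since $\dd\theta=\theta_3^3\dd p$, this proves \eqref{rough}. As $\widehat{G_p}$ is also bounded, $G_p\in H^{1/2}(\R^2)$ for a.e.\ $p$.

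To prove \eqref{sharp}, write $t=\tan\psi$ and $q=\tan\alpha$. Then $\theta=\cos\alpha\,d_1+\sin\alpha\,d_2$ and $\theta_3=\cos\psi\cos\alpha$. Put $\theta^*=-\sin\alpha\,d_1+\cos\alpha\,d_2$. For $\xi\perp\theta$ we have $\zeta\cdot n^\perp=\xi\cdot d_2=\cos\alpha\;\xi\cdot\theta^*$, so
\begin{align*}
\int_\R\big|G_p|_{\ell_{n,s}}\big|^2_{1/2}\dd s&=(2\pi)^{-2}\int_{\R^2}|\zeta\cdot n^\perp|\,|\widehat{G_p}|^2\dd\zeta\\
&=\frac{(2\pi)^{-2}}{\cos^3\psi\cos^2\alpha}\int_{\theta^\perp}|\xi\cdot\theta^*|\,|X\theta\cdot\theta|^2\dd\Hh^2 .
\end{align*}

The variables $(n,\psi,\alpha)$ are Euler angles for the frame $(\omega,\theta,\theta^*)$, taken up to the common sign of $\theta$ and $\theta^*$. The rotation invariant probability on such frames is $\frac{\dd n}{2\pi}\frac{\cos\psi\dd\psi}2\frac{\dd\alpha}\pi$. With respect to it, $\Ex\av\cdot_0$ has density $\frac{32}{3\pi}\cos^3\psi\cos^2\alpha$, so the trigonometric factors cancel. The mean of $|\xi\cdot\theta^*|$ over the unit vectors $\theta^*\perp\theta$ is $\frac2\pi|\xi|$. By \eqref{resh}, the left-hand side of \eqref{sharp} equals
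\[
\frac\pi8\cdot(2\pi)^{-2}\cdot\frac{32}{3\pi}\cdot\frac2\pi\cdot\frac3{16}(2\pi)^3\Nn(u)=\Nn(u).\qedhere
\]
\end{proof}

\subsection{The estimate on one plane}

Set
\[
\Theta(r)=r^2+\tfrac4{27}(r-2)_+^3,
\]
and, for a function $r=r(q)\ge0$ with $\av r_0<\infty$,
\[
T[r]=\av{\Theta(r)}_1+\tfrac92\big(\av r_0-\av r_1\big)_+ .
\]
In the application, $r(q)$ is the length of a chord of a shadow. If the crack is a horizontal unit disc, then $r$ is a constant in $[0,2]$ and $T[r]=r^2$.

\begin{lemma}\label{lem:plane}
Let $F$ be a real symmetric $2\times2$ matrix, and let $\eta\ge0$ be such that $F+\eta\,\mathrm{Id}\ge0$. Let $r,w\ge0$ be functions of $q$ with $\av r_0<\infty$ and $\av{w^2}_0<\infty$. Assume that $f(q):=F_{11}+2qF_{12}+q^2F_{22}$ satisfies $|f|\le rw$ a.e. Then
\[
F_{11}-8\eta\le\av{w^2}_0^{1/2}\,T[r]^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $F_{11}>8\eta$. The ratio $\chi_1=\rho_1/\rho_0=\frac{15\pi}{32}(1+q^2)^{-3/2}$ satisfies
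\[
\chi_1\le\frac{15\pi}{32}<\frac32,\qquad \av{\chi_1}_0=1,\qquad \av{\chi_1^2}_0=\Big(\frac{15\pi}{32}\Big)^2\frac{35}{64}<\frac65 .
\]
Write $r_i=\av r_i$ for $i=0,1$. For $\vartheta\in[0,1]$ set
\[
\chi=1-\vartheta+\vartheta\chi_1,\qquad Y=\av{\chi r}_0=(1-\vartheta)r_0+\vartheta r_1 .
\]

\smallskip
\noindent\textbf{Step one:} \textit{for every $\vartheta\in[0,1]$,}
\begin{equation}\label{stepone}
(F_{11}-8\eta)^2\le\Big(1+\frac{\vartheta^2}5\Big)Y^2\av{w^2}_0 .
\end{equation}
Let $B=\av{\chi^{2/3}}_0$. H\"older's inequality gives $1=\av\chi_0\le B^{3/4}\av{\chi^2}_0^{1/4}$. Hence
\begin{equation}\label{B}
B^{-3}\le\av{\chi^2}_0\le1+\frac{\vartheta^2}5,\qquad \chi^{2/3}\le\Big(\frac94\cdot\frac65\Big)^{1/3}B\le\frac32B .
\end{equation}
Put $M=F_{11}+\eta>9\eta$ and $\tau=F_{12}/M$. Since $F+\eta\,\mathrm{Id}\ge0$, we have $f\ge M(1+\tau q)^2-\eta(1+q^2)$. Using $(1-x)_+^{2/3}\ge1-x$ for $x\ge0$, we get
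\[
|f|^{2/3}\ge M^{2/3}\Big(|1+\tau q|^{4/3}-\frac\eta M(1+q^2)|1+\tau q|^{-2/3}\Big)\quad\text{a.e.}
\]
The weight $\chi^{2/3}\rho_0$ is even, so Jensen's inequality gives $\av{\chi^{2/3}|1+\tau q|^{4/3}}_0\ge B$. Moreover
\[
\big\langle(1+q^2)|1+\tau q|^{-2/3}\big\rangle_0=\frac2\pi\int_\R\frac{|1+\tau q|^{-2/3}}{1+q^2}\dd q\le4 .
\]
Indeed, the middle term is twice the Poisson extension of $|x|^{-2/3}$ at the point $\mathsf z=1+i|\tau|$, and this extension is $2\operatorname{Re}\big((-i\mathsf z)^{-2/3}\big)\le2$.

Together with \eqref{B} and H\"older's inequality, these bounds give
\[
BM^{2/3}\Big(1-\frac{6\eta}M\Big)\le\av{|\chi f|^{2/3}}_0\le\av{(\chi r)^{2/3}w^{2/3}}_0\le Y^{2/3}\av{w^2}_0^{1/3}.
\]
Since $M(1-6\eta/M)^{3/2}\ge M-9\eta=F_{11}-8\eta$, taking cubes and using \eqref{B} proves \eqref{stepone}.

\smallskip
\noindent\textbf{Step two:} \textit{choice of $\vartheta$.}
If $r_0\le\frac94$, take $\vartheta=0$. Otherwise choose $\vartheta$, by continuity, so that $(1-\vartheta)Y=\frac94$. In both cases
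\[
0\le(1-\vartheta)Y\le\tfrac94,\qquad \vartheta Y=\big(Y-\tfrac94\big)_+ .
\]
As $Y-r_1=(1-\vartheta)(r_0-r_1)$, we obtain
\[
Y^2=r_1^2-(Y-r_1)^2+2Y(Y-r_1)\le r_1^2-(Y-r_1)^2+\tfrac92(r_0-r_1)_+ .
\]
By the Cauchy--Schwarz inequality,
\[
\tfrac15\vartheta^2Y^2\le\tfrac15\Big(|Y-r_1|+\big(r_1-\tfrac94\big)_+\Big)^2\le(Y-r_1)^2+\tfrac14\big(r_1-\tfrac94\big)_+^2 .
\]
For $x\ge0$, the inequality of the means applied to $\frac x2,\frac x2,\frac14$ gives $\frac14x^2\le\frac4{27}(x+\frac14)^3$. So the last term is at most $\frac4{27}(r_1-2)_+^3$. Adding the two estimates and using the convexity of $\Theta$, we conclude that
\[
\Big(1+\frac{\vartheta^2}5\Big)Y^2\le\Theta(r_1)+\frac92(r_0-r_1)_+\le T[r].\qedhere
\]
\end{proof}

\section{Geometric inequality}\label{sec:geo}

In this section $K\subset\R^3$ is any $\sigma$-compact, countably $\Hh^2$-rectifiable set with normal $\nu$ and $\Hh^2(K)=\pi$. As before, $\Omega_p=\pi_p(K)$. With $p$ as in \eqref{pntq}, define
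\[
r_{n,t,s}(q)=\Hh^1(\Omega_p\cap\ell_{n,s}),\qquad \Ii(K)=\Ex\int_\R T[r_{n,t,s}]\dd s .
\]

\begin{proposition}\label{prop:geo}
We have $\av{r_{n,t,s}}_0<\infty$ for a.e.\ $(n,t,s)$, and
\[
\Ii(K)\le\frac{16}3-\frac15\fint_K|\nu'|^2\dd\Hh^2 .
\]
If $\Ii(K)=\frac{16}3$, then $K$ is a horizontal unit disc, up to an $\Hh^2$-null set.
\end{proposition}

We need two lemmas. The first concerns a single shadow. For $A\ge0$ set
\[
\Psi(A)=\int_{-\sqrt A}^{\sqrt A}\Theta\big(2\sqrt{A-s^2}\big)\dd s .
\]

\begin{lemma}\label{lem:chord}
For every measurable $\Omega\subset\R^2$ with $0<|\Omega|<\infty$,
\begin{equation}\label{chord}
\fint_{S^1}\int_\R\Theta\big(\Hh^1(\Omega\cap\ell_{n,s})\big)\dd s\dd n\le\frac1{2\pi}\int_\Omega\int_\Omega\frac{\Theta''(|x-\tilde x|)}{|x-\tilde x|}\dd x\dd\tilde x\le\Psi\Big(\frac{|\Omega|}\pi\Big).
\end{equation}
The second inequality is strict unless $\Omega$ is a disc up to a null set. The function $\Psi$ is convex, $\Psi(A)=\frac{16}3A^{3/2}$ for $A\le1$, and $\Psi(A)\le\frac43+4A^2$ for all $A\ge0$.
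\end{lemma}

\begin{proof}
Let $U\subset\R$ have measure $r<\infty$. The map $x\mapsto|U\cap(-\infty,x)|$ is $1$-Lipschitz and pushes $\mathcal L^1\llcorner U$ to $\mathcal L^1\llcorner[0,r]$. Since $\Theta''(x)=2+\frac89(x-2)_+$ is nondecreasing,
\[
\Theta(r)=\frac12\int_0^r\!\!\int_0^r\Theta''(|x-\tilde x|)\dd x\dd\tilde x\le\frac12\int_U\!\int_U\Theta''(|x-\tilde x|)\dd x\dd\tilde x,
\]
with equality for intervals. We apply this on each line and use polar coordinates for $x-\tilde x$. This gives the first inequality in \eqref{chord}, with equality for discs.

The kernel $\Theta''(x)/x-\frac89$ equals $\frac2x-\frac89$ for $x\le2$ and $\frac2{9x}$ for $x\ge2$. It is therefore positive and strictly decreasing. The second inequality and its equality case follow from the rearrangement inequality of Riesz and its strict form \cite[Theorems 3.7 and 3.9]{LL}.

Writing $r=2\sqrt{A-s^2}$, we have $\Psi'(A)=2\int_{-\sqrt A}^{\sqrt A}\Theta'(r)r^{-1}\dd s$. The quotient $\Theta'(r)/r$ is nondecreasing and at most $\max\{2,r\}$. Hence $\Psi$ is convex, and $\Psi'(A)\le8A$ for $A\ge1$. For $A\le1$ a direct computation and the inequality of the means give $\Psi(A)=\frac{16}3A^{3/2}\le\frac43(1+3A^2)$, with equality at $A=1$. The bound for $A\ge1$ follows by integration.
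\end{proof}

The tangential Jacobian of $\pi_p$ on $K$ is $j_p=|\nu\cdot\bar p|$. The second lemma compares its two averages.

\begin{lemma}\label{lem:tilt}
For every $\nu\in S^2$,
\[
\Ex\big(\av{j_p}_0-\av{j_p}_1\big)_+\le\frac23\Big(\frac2\pi-\frac38\Big)|\nu'|^2 .
\]
\end{lemma}

\begin{proof}
For $c\in[0,1]$, the substitution $q=\tan\alpha$ gives
\[
\big\langle|c+q\sqrt{1-c^2}|\big\rangle_0=\frac2\pi\big(\sqrt{1-c^2}+c\arcsin c\big),\qquad
\big\langle|c+q\sqrt{1-c^2}|\big\rangle_1=\frac{3+6c^2-c^4}8 .
\]
The first function has derivative $\frac2\pi\arcsin c$, so it is a power series in $c^2$ with nonnegative coefficients. The first function minus the second is therefore convex in $c^2$. This difference vanishes at $c=1$, so it is at most $(\frac2\pi-\frac38)(1-c^2)$.

We have $j_p=\sqrt{1+t^2}\,|\nu\cdot d_1+q\,\nu\cdot d_2|$ and $(\nu\cdot d_1)^2+(\nu\cdot d_2)^2=|\nu\times\omega|^2$. By homogeneity,
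\[
\av{j_p}_0-\av{j_p}_1\le\Big(\frac2\pi-\frac38\Big)\sqrt{1+t^2}\,\frac{(\nu\cdot d_2)^2}{|\nu\times\omega|}.
\]
Under $\Ex$, the vector $\omega$ has density $\frac{16}{3\pi}|\omega'|^3$ with respect to the uniform probability on $S^2$. Also $|\omega'|=(1+t^2)^{-1/2}$ and $|\omega'|\,|\nu\cdot d_2|=|\omega\cdot(\nu\times e_3)|$. Averaging over the rotations about $\nu$, we find
\[
\Ex\Big[\sqrt{1+t^2}\,\frac{(\nu\cdot d_2)^2}{|\nu\times\omega|}\Big]=\frac{16}{3\pi}\fint_{S^2}\frac{(\omega\cdot(\nu\times e_3))^2}{|\nu\times\omega|}\dd\omega=\frac{16}{3\pi}\,\frac{|\nu'|^2}2\fint_{S^2}|\nu\times\omega|\dd\omega .
\]
The last mean is $\pi/4$, so the result is $\frac23|\nu'|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geo}]
Let $N_p(x)$ be the number of points of $K\cap\pi_p^{-1}(x)$. By the area formula, $(\pi_p)_\#(j_p\Hh^2\llcorner K)=N_p\mathcal L^2$. Set
\[
A_p=\frac{|\Omega_p|}\pi,\qquad \bar A_p=\frac1\pi\int_{\R^2}N_p\dd x=\fint_Kj_p\dd\Hh^2\ge A_p,\qquad \Sigma=\fint_K|\nu'|^2\dd\Hh^2 .
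\]
We drop the indices $n,t,s$ from $r$.

\smallskip
\noindent\textbf{Step one:} \textit{the isotropic term.}
Fix $n$ and let $q$ have density $\rho_1$. By \eqref{pntq}, the point $p$ then has density $\frac5{2\pi}(1+|p|^2)^{-7/2}$, which does not depend on $n$. Thus $n$ and $p$ are independent under $\Ex\av\cdot_1$, and Lemma \ref{lem:chord} gives
\begin{equation}\label{g1}
\Ex\int_\R\av{\Theta(r)}_1\dd s\le\Ex\av{\Psi(A_p)}_1 .
\end{equation}
This law of $p$ has mean zero and covariance $\frac13\mathrm{Id}$, because $p\cdot n=t$. Hence
\begin{equation}\label{g2}
\Ex\av{\bar A_p^2}_1\le\fint_K\Ex\av{j_p^2}_1\dd\Hh^2=1-\frac23\Sigma .
\end{equation}

\smallskip
\noindent\textbf{Step two:} \textit{the cost of changing the weight.}
Put $\bar r=\int_{\ell_{n,s}}N_p\dd\Hh^1\ge r$. For fixed $(n,t,q)$, the measure $\bar r\dd s$ is the push-forward of $j_p\Hh^2\llcorner K$ under $y\mapsto y'\cdot n-ty_3$. This map does not depend on $q$. Consequently $\av{\bar r}_0$ is integrable in $s$, and
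\[
\int_\R\big(\av{\bar r}_0-\av{\bar r}_1\big)_+\dd s\le\int_K\big(\av{j_p}_0-\av{j_p}_1\big)_+\dd\Hh^2 .
\]
Since $\rho_0\ge\frac{32}{15\pi}\rho_1$ and $\bar r\ge r$, we also have
\[
\av r_0-\av r_1\le\av{\bar r}_0-\av{\bar r}_1+\Big(1-\frac{32}{15\pi}\Big)\av{\bar r-r}_1 .
\]
Now $\int(\bar r-r)\dd s=\pi(\bar A_p-A_p)$. Using Lemma \ref{lem:tilt}, we obtain
\begin{equation}\label{g3}
\frac92\,\Ex\int_\R\big(\av r_0-\av r_1\big)_+\dd s\le\Big(6-\frac{9\pi}8\Big)\Sigma+L\,\Ex\av{\bar A_p-A_p}_1,\qquad L:=\frac{9\pi}2-\frac{48}5 .
\end{equation}

\smallskip
\noindent\textbf{Step three:} \textit{conclusion.}
We claim that
\begin{equation}\label{g4}
\Psi(A)+L(\bar A-A)\le\tfrac43+4\bar A^2\qquad\text{for }0\le A\le\bar A .
\end{equation}
The left-hand side is convex in $A$, so it suffices to check the endpoints. The case $A=\bar A$ is in Lemma \ref{lem:chord}. For $A=0$ we use $L<4.54<8/\sqrt3$ and $\frac8{\sqrt3}\bar A\le\frac43+4\bar A^2$.

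Combining \eqref{g1}--\eqref{g4}, we get
\[
\Ii(K)\le\frac43+4\Big(1-\frac23\Sigma\Big)+\Big(6-\frac{9\pi}8\Big)\Sigma=\frac{16}3-\Big(\frac{9\pi}8-\frac{10}3\Big)\Sigma ,
\]
and $\frac{9\pi}8-\frac{10}3=0.2009\ldots>\frac15$.

\smallskip
\noindent\textbf{Step four:} \textit{the case of equality.}
Suppose $\Ii(K)=\frac{16}3$. Then $\Sigma=0$, so $j_p=1$ and $\bar A_p=1$. Equality in \eqref{g4} forces $A_p=1$ for a.e.\ $p$, by convexity and because $L<\frac{16}3$. Equality in \eqref{g1} then forces $\Omega_p$ to be a unit disc.

Hence, for a.e.\ $p$, the measure $(\pi_p)_\#(\Hh^2\llcorner K)$ is Lebesgue measure on a unit disc. Two such values of $p$ show that $K$ is essentially bounded. The total variance of $y'-y_3p$ under the probability $\frac1\pi\Hh^2\llcorner K$ is a polynomial in $p$, with quadratic part $|p|^2\operatorname{Var}(y_3)$. This polynomial is constant a.e., so $y_3$ is essentially constant on $K$. Thus $K$ is a horizontal unit disc.
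\end{proof}

\section{Isoperimetric inequality and minimum problem}\label{sec:min}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Both sides of \eqref{iso} scale in the same way under dilations, so we assume $R=1$. We use the notation of Section \ref{sec:slice}, and we set $\mathcal S=\int_{J_u}(|[u]|-[u]\cdot\nu)\dd\Hh^2\ge0$.

\smallskip
\noindent\textbf{Step one:} \textit{the inequality.}
Fix $(n,t)$ such that $G_p$ is a function for a.e.\ $q$; almost every $(n,t)$ has this property. Consider the push-forward under $y\mapsto y'\cdot n-ty_3$ of the $2\times2$ matrix of measures
\[
(1+t^2)\big(E^ju\,d_i\cdot d_l\big)_{i,l=1,2}.
\]
By \eqref{pntq}, its quadratic form at the vector $(1,q)$ has the density $s\mapsto\int_{\ell_{n,s}}G_p\dd\Hh^1$ for a.e.\ $q$. Using three values of $q$, we see that the push-forward has a matrix density $F(s)$, and
\[
F_{11}(s)+2qF_{12}(s)+q^2F_{22}(s)=\int_{\ell_{n,s}}G_p\dd\Hh^1\qquad\text{for a.e. }(q,s).
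\]
By Lemma \ref{lem:1d}, the modulus of the right-hand side is at most $r_{n,t,s}(q)\,w(q)$, where $w^2=\frac\pi8\big|G_p|_{\ell_{n,s}}\big|_{1/2}^2$.

The eigenvalues of $z\odot\nu$ are $0$ and $\frac12(z\cdot\nu\pm|z|)$. Let $\eta(s)$ be the density of the absolutely continuous part of the push-forward of $\frac12(1+t^2)(|[u]|-[u]\cdot\nu)\Hh^2\llcorner J_u$. Then $F(s)+\eta(s)\mathrm{Id}\ge0$ for a.e.\ $s$.

Since $\Ex\,t=0$, $\Ex\,t^2=\frac13$ and $\Ex\,n\otimes n=\frac12\mathrm{Id}$, we have
\[
\Ex\int_\R F_{11}\dd s=\int_{J_u}\Big([u]_3\nu_3+\frac16[u]'\cdot\nu'\Big)\dd\Hh^2,\qquad \Ex\int_\R\eta\dd s\le\frac23\mathcal S .
\]
By \eqref{defD}, the first of these quantities equals $\Vol(u)-\frac56\Dd(u)+\frac{35}6\mathcal S$.

We now apply Lemma \ref{lem:plane} for a.e.\ $(n,t,s)$, integrate, and use the Cauchy--Schwarz inequality together with \eqref{sharp}. This gives the first inequality in
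\begin{equation}\label{chain}
\Vol(u)-\frac56\Dd(u)+\frac12\mathcal S\le\Nn(u)^{1/2}\,\Ii(K)^{1/2}\le\Big(\frac{2W(u)}{E'}\cdot\frac{16}3\Big)^{1/2}.
\end{equation}
The second follows from Lemma \ref{lem:energy} and Proposition \ref{prop:geo}. This proves \eqref{iso}.

\smallskip
\noindent\textbf{Step two:} \textit{the case of equality.}
By \eqref{sneddon}, equality holds if $u\simeq u_{V,1}$. Conversely, assume equality in \eqref{iso}. Then $\mathcal S=0$ by \eqref{chain}, so $[u]=b\nu$ with $b>0$. The left-hand side of \eqref{chain} is then $\int_{J_u}b(1-\frac56|\nu'|^2)\dd\Hh^2>0$, and therefore $\Ii(K)=\frac{16}3$. By Proposition \ref{prop:geo}, after a translation $J_u$ is the horizontal unit disc centered at the origin. In particular $\Dd(u)=0$.

Let $V=\Vol(u)$ and $v=u_{V,1}$, so that $W(u)=W(v)$. Inequality \eqref{iso} applies to $\frac12(u+v)$ and gives $W(\frac12(u+v))\ge W(v)$. By strict convexity, $e(u)=e(v)$. Lemma \ref{lem:energy} then gives $\Nn(u-v)=0$. For $u-v$ we have $X(\xi)=\hat b_1(\xi')\,\Pi_\xi e_3\otimes\Pi_\xi e_3$, where $b_1$ is the difference of the two openings. Hence $b_1=0$ and $E(u-v)=0$, so $u-v$ is a rigid motion.
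\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
By item 1) of Assumption \ref{ass}, $\Phi(u_{V,R_V})=\sigma V+m(V)$. Let $u\in\Ad$ have volume $V$, and put $V'=(V-\frac56\Dd(u))_+\le V$. Theorem \ref{thm:iso} and the concavity of $m$ give
\[
W(u)+\gamma\Hh^2(J_u)\ge m(V')\ge\frac{V'}Vm(V)\ge m(V)-\frac{25}{24}P_V\Dd(u).
\]
By item 2) of Assumption \ref{ass},
\[
\Phi(u)\ge\sigma V+m(V)+\Big(\delta-\frac{25}{24}P_V\Big)\Dd(u).
\]
Under \eqref{threshold} this proves minimality. If $u$ is a minimizer, then $\Dd(u)=0$, equality holds in \eqref{iso}, and $\Hh^2(J_u)=\pi R_V^2$. Hence $u\simeq u_{V,R_V}$.
\end{proof}

\section{Compactness result and large volumes}\label{sec:asy}

This section contains the proof of Theorem \ref{thm:asy}. The main point is to show that the crack cannot split into pieces which drift apart, and we start with the corresponding fact for one shadow. Set $m_*=m(V_*)$, and let $\varphi_h$ be the Gaussian on $\R^2$ with $\hat\varphi_h(\zeta)=e^{-h^2|\zeta|^2}$.

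\begin{lemma}\label{lem:tight}
Let $G_k\in H^{1/2}(\R^2)$ vanish a.e.\ outside $\Omega_k$. Assume that $|G_k|_{1/2}$ and $|\Omega_k|$ are bounded and that $\int G_k\to V_*$. Let $h_k\to0$ and
\[
Z_k=\frac{E'}8|\varphi_{h_k}*G_k|_{1/2}^2+\gamma|\Omega_k| .
\]
Then $\liminf_kZ_k\ge m_*$. If $Z_k\to m_*$, there are $x_k\in\R^2$ such that $\int_{\R^2\setminus B_3(x_k)}|G_k|\to0$.
\end{lemma}

\begin{proof}
We have $\|G_k-\varphi_{h_k}*G_k\|_{L^2}^2\le h_k|G_k|_{1/2}^2\le\eta_k^4$ for suitable $\eta_k\to0^+$. Set
\[
H_k=(\varphi_{h_k}*G_k-\eta_k)_+,\qquad O_k=\Omega_k\cup\{H_k>0\}.
\]
Then $|H_k|_{1/2}\le|\varphi_{h_k}*G_k|_{1/2}$, and $|O_k\setminus\Omega_k|\le\eta_k^2$ by Chebyshev's inequality. Moreover
\[
\int H_k\ge\int_{\Omega_k}(\varphi_{h_k}*G_k-\eta_k)=V_*+o(1).
\]

Apply Lemma \ref{lem:1d} to $H_k$ on almost every line, and average over the directions. The mean over $n$ of $\int|H_k|_{\ell_{n,s}}|^2_{1/2}\dd s$ is $\frac2\pi|H_k|_{1/2}^2$. Hence the Cauchy--Schwarz inequality gives $(\int H_k)^2\le\frac14|H_k|^2_{1/2}I_k$, where
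\[
I_k=\fint_{S^1}\int_\R\Hh^1(O_k\cap\ell_{n,s})^2\dd s\dd n=\frac1\pi\int_{O_k}\int_{O_k}\frac{\dd x\dd\tilde x}{|x-\tilde x|}\le\frac{16}3\Big(\frac{|O_k|}\pi\Big)^{3/2}.
\]
The last step is the inequality of Riesz. In particular $I_k$ is bounded away from zero, and
\[
Z_k\ge\frac{E'V_*^2}{2I_k}+\gamma|O_k|-o(1)\ge m_*-o(1).
\]

If $Z_k\to m_*$, then $|O_k|\to\pi$ and $I_k\to\frac{16}3$. The second inequality in \eqref{chord} now gives
\[
\frac4{9\pi}\int_{O_k}\int_{O_k}\frac{(|x-\tilde x|-2)_+}{|x-\tilde x|}\dd x\dd\tilde x\le\Psi\Big(\frac{|O_k|}\pi\Big)-I_k\to0 .
\]
By Fubini's theorem there are $x_k$ with $|O_k\setminus B_3(x_k)|\to0$. The conclusion follows because $G_k$ is bounded in $L^4(\R^2)$, by the Sobolev inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
Let $v_k$ be as in b), and define $u_k$ with $y_k=0$ for the moment. Scaling and Assumption \ref{ass} give
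\begin{equation}\label{resc}
\Vol(u_k)=V_*,\qquad W(u_k)+\gamma\Hh^2(J_{u_k})+\delta R_{V_k}^{1/2}\Dd(u_k)\le\frac{\Phi(v_k)-\sigma V_k}{R_{V_k}^2}\le m_*+o(1).
\end{equation}
In particular $\Dd(u_k)\to0$. Let $\beta_k=|[u_k]|\,\Hh^2\llcorner J_{u_k}$. By Remark \ref{rmk:D},
\[
\beta_k(\R^3)\to V_*,\qquad \epsilon_k:=\big|E^ju_k-\beta_k\,e_3\otimes e_3\big|(\R^3)\to0 .
\]
Let $X_k$, $\Omega_{k,p}$ and $G_{k,p}$ be associated with $u_k$ as in Section \ref{sec:slice}, and put $\beta_{k,p}=(\pi_p)_\#\beta_k$. The total variation of $G_{k,p}-\beta_{k,p}$ is at most $(1+|p|^2)\epsilon_k$.

\smallskip
\noindent\textbf{Step one:} \textit{the mean energy of the shadows.}
Let $\Pp$ be the probability on $\R^2$ with density $\frac3{2\pi}(1+|p|^2)^{-5/2}$. All its one-dimensional marginals have density $\rho_0$, and $\av{q^2}_0=1$. Thus $\int j_p^2\dd\Pp=1$ for every $\nu$, and the area formula gives
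\[
\int|\Omega_{k,p}|\dd\Pp\le\Hh^2(J_{u_k}).
\]
For fixed $h>0$, the change of variables $\xi=(\zeta,-q|\zeta|)$ gives
\[
\frac{E'}8\int|\varphi_h*\beta_{k,p}|_{1/2}^2\dd\Pp=(2\pi)^{-3}\int_{\R^3}e^{-2h^2|\xi'|^2}\,\frac{E'}2\frac{|\xi'|^4}{|\xi|^4}|\hat\beta_k|^2\dd\xi .
\]
Uniformly in $\xi$ we have $\frac{E'}2|\xi'|^4|\xi|^{-4}|\hat\beta_k|^2=Q(X_k)+o(1)$. The tails of the integral are uniformly small, because $\hat\beta_k$ is uniformly bounded and $e^{-2h^2|\xi'|^2}|\xi'|^4|\xi|^{-4}$ is integrable. By \eqref{WQ}, the right-hand side is therefore at most $W(u_k)+o(1)$.

We may thus choose $h_k\to0$ so slowly that $h_k^{-3/2}\epsilon_k\to0$ and
\begin{equation}\label{meanZ}
\limsup_k\int Z_k(p)\dd\Pp\le m_*,\qquad Z_k(p):=\frac{E'}8|\varphi_{h_k}*\beta_{k,p}|_{1/2}^2+\gamma|\Omega_{k,p}| .
\end{equation}

\smallskip
\noindent\textbf{Step two:} \textit{tightness.}
We have
\[
|\varphi_{h_k}*(G_{k,p}-\beta_{k,p})|_{1/2}\le Ch_k^{-3/2}(1+|p|^2)\epsilon_k .
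\]
So Lemma \ref{lem:tight} shows that, for each $M>0$,
\[
\liminf_k\ \inf\big\{Z_k(p)\ :\ |p|\le M,\ |G_{k,p}|_{1/2}\le M\big\}\ge m_* .
\]
By \eqref{rough} and Lemma \ref{lem:energy}, the $\Pp$-measure of the remaining $p$ is small for large $M$, uniformly in $k$. Since $Z_k\ge0$, it follows that $\int(m_*-Z_k)_+\dd\Pp\to0$. With \eqref{meanZ}, this gives $Z_k\to m_*$ in $L^1(\Pp)$.

Fix two unit discs $U_1,U_2\subset\R^2$ at distance $1$ from each other. By the convergence just proved and \eqref{rough}, we can choose $p_k^i\in U_i$ such that $Z_k(p_k^i)\to m_*$ and $|G_{k,p^i_k}|_{1/2}$ is bounded. Lemma \ref{lem:tight} provides points $x_k^i$ such that the mass of $\beta_k$ outside
\[
\pi_{p_k^1}^{-1}\big(B_3(x_k^1)\big)\cap\pi_{p_k^2}^{-1}\big(B_3(x_k^2)\big)
\]
tends to zero. These sets have bounded diameter, since $p_k^1,p_k^2$ are bounded and $|p_k^1-p_k^2|\ge1$. After translations, the measures $\beta_k$ are therefore tight.

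\smallskip
\noindent\textbf{Step three:} \textit{identification of the limit.}
By the Korn--Poincar\'e inequality in $BD$, after subtracting rigid motions $u_k$ is bounded in $BD$ on every ball. By Theorem \ref{thm:BCDM}, a subsequence converges to some $u\in\Ad$, with $e(u_k)\rightharpoonup e(u)$ in $L^2$ and $E^ju_k\rightharpoonup E^ju$.

By tightness, $E^ju=\beta\,e_3\otimes e_3$ for a positive measure $\beta$ of mass $V_*$. Hence $\Vol(u)=V_*$ and $\Dd(u)=0$. Theorem \ref{thm:iso} then applies for all Lam\'e coefficients, and it gives
\[
m_*\le W(u)+\gamma\Hh^2(J_u)\le\liminf_k\big(W(u_k)+\gamma\Hh^2(J_{u_k})\big).
\]
By \eqref{resc}, equality holds throughout. Thus $u\simeq u_*$, $W(u_k)\to W(u)$ and $\Hh^2(J_{u_k})\to\Hh^2(J_u)$.

The convergence of $W$ implies the strong convergence of $e(u_k)$. The convergence of the areas, together with their lower semicontinuity on open sets, implies the convergence of $\Hh^2\llcorner J_{u_k}$. The argument applies to every subsequence, and the limit is unique up to translations and rigid motions. This proves b).

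Finally, the infimum in a) lies between $\sigma V$ and $\sigma V+m(V)$. Applying the argument above to almost minimizers, and using \eqref{resc}, we obtain a).
\end{proof}

\section{Selected applications}\label{sec:app}

In the first two subsections, $S$ is an in situ stress with eigenvalues $\sigma_1\ge\sigma_2>\sigma_3$ and $Se_3=\sigma_3e_3$.

\subsection{Fracking with Tresca friction and non-interpenetration}\label{sub:tresca}

Let $z_\tau=z-(z\cdot\nu)\nu$ be the slip, and take
\[
g(z,\nu)=\begin{cases}S\nu\cdot z+\tau_0|z_\tau|&\text{if }z\cdot\nu\ge0,\\ +\infty&\text{otherwise.}\end{cases}
\]
The tangential part of $S\nu$ has length at most $\frac12(\sigma_1-\sigma_3)$. We assume $\tau_0>\frac12(\sigma_1-\sigma_3)$, which says that the in situ stress alone cannot make a closed crack slide. For $z\cdot\nu\ge0$ we have
\begin{align*}
g(z,\nu)&\ge\sigma_3\,z\cdot\nu+(\sigma_2-\sigma_3)(z\cdot\nu)|\nu'|^2+\Big(\tau_0-\frac{\sigma_1-\sigma_3}2\Big)|z_\tau|,\\
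D(z,\nu)&\le(z\cdot\nu)|\nu'|^2+8|z_\tau| .
\end{align*}
Hence Assumption \ref{ass} holds with
\[
\sigma=\sigma_3,\qquad \delta=\min\Big\{\sigma_2-\sigma_3,\ \frac18\Big(\tau_0-\frac{\sigma_1-\sigma_3}2\Big)\Big\}.
\]
For instance, if $\sqrt{\gamma E'}=1\ \mathrm{MPa}\,\mathrm m^{1/2}$ and $\delta=1\ \mathrm{MPa}$, then \eqref{threshold} holds for every radius $R_V$ of at least one meter.

\subsection{The limit of the damage model}

In \eqref{CVGlimit} take $\mathbb AM\cdot M=\mu|M|^2+\frac\lambda2(\tr M)^2$ and $F_\infty(M)=S\cdot M$. This corresponds to the potential $F=(1-v)S\cdot M$, where $v$ is the damage variable. The convergence theorem of \cite{CVG} concerns bounded domains and requires a bound on $S$; here we use only the form of the limit energy.

Put $c_0=\mu+\frac\lambda2$ and $c_1=\mu/(2c_0)\in(0,1)$. For $M=z\odot\nu$, the concavity of the square root gives
\[
\sqrt{\mathbb AM\cdot M}=\sqrt{c_0}\,\big(c_1|z|^2+(1-c_1)(z\cdot\nu)^2\big)^{1/2}\ge\sqrt{c_0}\,\big(z\cdot\nu+c_1(|z|-z\cdot\nu)\big).
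\]
If $0\le\delta\le\sigma_2-\sigma_3$, the matrix $S-\sigma_3\mathrm{Id}-\delta(\mathrm{Id}-e_3\otimes e_3)$ has eigenvalues in $[0,\sigma_1-\sigma_3]$. The only possible negative eigenvalue of $M$ is $\frac12(z\cdot\nu-|z|)$. Therefore
\[
S\cdot M\ge\sigma_3\,z\cdot\nu+\delta\,z'\cdot\nu'-\frac{\sigma_1-\sigma_3}2\big(|z|-z\cdot\nu\big).
\]
So Assumption \ref{ass} holds with
\[
\sigma=\sigma_3+a\sqrt{c_0},\qquad \delta=\min\Big\{\sigma_2-\sigma_3,\ \frac17\Big(\frac{a\mu}{\sqrt{4\mu+2\lambda}}-\frac{\sigma_1-\sigma_3}2\Big)\Big\},
\]
provided this number is positive. In that case the cohesive term already gives enough resistance to slip. The minimizers found in Theorem \ref{thm:min} then satisfy the non-interpenetration condition, although it is not imposed.

\subsection{Irreversible growth}

Theorem \ref{thm:min} also solves the incremental problem of \cite{FM}, for every time discretization.

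\begin{corollary}
Let $\lambda=2\mu$, and let $V_1<V_2<\dots$ with $V_1$ satisfying \eqref{threshold}. Set $\Gamma_0=\emptyset$. For $i\ge1$, let $u_i$ minimize $\Phi(u)+\gamma\Hh^2(\Gamma_{i-1}\setminus J_u)$ among all $u\in\Ad$ of volume $V_i$, and set $\Gamma_i=\Gamma_{i-1}\cup J_{u_i}$. This scheme has solutions. They are exactly the sequences $u_i\simeq u_{V_i,R_{V_i}}$ whose discs are nested.
\end{corollary}

\begin{proof}
Condition \eqref{threshold} holds for every $V_i$, since $P_V$ is decreasing. By induction, $\Gamma_{i-1}$ is empty or is a horizontal disc of radius less than $R_{V_i}$, up to a null set. By Theorem \ref{thm:min} the energy at step $i$ is at least $\sigma V_i+m(V_i)$. Equality holds exactly when $u\simeq u_{V_i,R_{V_i}}$ and $\Hh^2(\Gamma_{i-1}\setminus J_u)=0$, and such $u$ exist.
\end{proof}

At a constant injection rate, the radius thus grows like the power $2/5$ of time, and the net pressure decays like the power $-1/5$. This is the toughness-dominated radial solution \cite{SD}, obtained here without assuming that the crack is flat or round.

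\subsection{The worst opening crack under uniaxial tension}

Let $\lambda=2\mu$, and let $u$ have purely opening jumps $[u]=b\nu$, $b\ge0$, on a crack of area $\pi R^2$. Then $\int_{J_u}[u]_3\nu_3\dd\Hh^2\le\Vol(u)-\frac56\Dd(u)$. By Theorem \ref{thm:iso}, the energy released under a remote tension $\sigma_\infty e_3\otimes e_3$, with $\sigma_\infty>0$, satisfies
\[
\sigma_\infty\int_{J_u}[u]_3\nu_3\dd\Hh^2-W(u)\le\frac{8\sigma_\infty^2R^3}{3E'} .
\]
The right-hand side is Sack's value for the penny-shaped crack \cite{Sa}, and no other opening crack of the same area attains it.

\subsection{The role of the stress contrast}

The hypothesis $\sigma_2>\sigma_3$ cannot be dropped from Theorem \ref{thm:asy}. Take $S=\sigma\,\mathrm{Id}$ in Subsection \ref{sub:tresca}, and let $\kappa=\lambda+\frac23\mu$. Consider the field equal to $-y/(3\kappa)$ for $|y|<r$, and to $r^3y/(4\mu|y|^3)$ for $|y|>r$. Its jump is purely opening. Its volume is $C_r=\pi r^3(\frac1\mu+\frac4{3\kappa})$, and its elastic energy is $C_r/2$.

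For $r=R_V/2$ the sphere has the same area as the optimal disc, and the multiple of this field with volume $V$ has elastic energy $V^2/(2C_r)$. The ratio of this energy to $W(u_{V,R_V})$ does not depend on $V$, and it tends to zero as $\kappa/\mu\to0$. So for Poisson ratio close to $-1$ and an isotropic in situ stress, a spherical crack beats the penny-shaped one at every volume. We do not know the optimal crack under an isotropic in situ stress when the Poisson ratio is positive.

\section{Appendix}

\subsection{The half-Laplacian on an interval and on a disc}

By \cite{Ge}, in the ball $B_R\subset\R^d$ one has
\begin{equation}\label{getoor}
(-\Delta)^{1/2}\sqrt{(R^2-|x|^2)_+}=\begin{cases}1&\text{if }d=1,\\ \pi/2&\text{if }d=2.\end{cases}
\end{equation}
By density, this identity can be tested with any $H^{1/2}$ function supported in $\overline{B_R}$.

\begin{lemma}\label{lem:1d}
If $v\in H^{1/2}(\R)$ vanishes a.e.\ outside a set of measure $r<\infty$, then
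\[
\Big(\int_\R v\Big)^2\le\frac\pi8\,r^2\,|v|_{1/2}^2 .
\]
\end{lemma}

\begin{proof}
Passing to the symmetric decreasing rearrangement of $|v|$ does not increase the seminorm \cite[Lemma 7.17]{LL}. So we may assume that $v$ is supported in $[-\frac r2,\frac r2]$. Let $v_0(x)=\sqrt{(r^2/4-x^2)_+}$. By \eqref{getoor} and the Cauchy--Schwarz inequality, $|\int v|\le|v|_{1/2}|v_0|_{1/2}$. Also by \eqref{getoor}, $|v_0|_{1/2}^2=\int v_0=\pi r^2/8$.
\end{proof}

\begin{lemma}[Sneddon \cite{Sn}]\label{lem:sneddon}
For all $V,R>0$ there is $u_{V,R}\in\Ad$ with jump set $\{|y'|<R,\ y_3=0\}$, up to an $\Hh^2$-null set, which satisfies \eqref{sneddon}.
\end{lemma}

\begin{proof}
Let $b(y')=\frac{3V}{2\pi R^3}\sqrt{(R^2-|y'|^2)_+}$. Then $\int b=V$, and $|b|_{1/2}^2=3V^2/(4R^3)$ by \eqref{getoor}. Put
\[
\Lambda=b\,e_3\otimes e_3\,\Hh^2\llcorner\{y_3=0\},\qquad X=\Pi_\xi\hat\Lambda\Pi_\xi,\qquad \hat{\mathsf e}=-X+\frac{\lambda\tr X}{\lambda+2\mu}\,\frac{\xi\otimes\xi}{|\xi|^2}.
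\]
Since $\Pi_\xi(\hat{\mathsf e}+\hat\Lambda)\Pi_\xi=0$, there is a unique $\hat u$ with $\hat{\mathsf e}+\hat\Lambda=i\xi\odot\hat u$. It satisfies $|\hat u|\le C|\hat b(\xi')|/|\xi|\in L^2(\R^3)$. This defines a real field $u$ with $Eu=\mathsf e\,\mathcal L^3+\Lambda$ and $\mathsf e\in L^2$. Hence $u\in\Ad$ and $E^ju=\Lambda$. Equality holds in \eqref{minc}, so
\[
W(u)=\frac{E'}2(2\pi)^{-3}\int_{\R^3}\frac{|\xi'|^4}{|\xi|^4}|\hat b(\xi')|^2\dd\xi=\frac{E'}8|b|_{1/2}^2=\frac{3E'V^2}{32R^3}.\qedhere
\]
\end{proof}

\subsection{Compactness in $SBD$}

\begin{theorem}[{\cite[Theorem 1.1]{BCDM}}]\label{thm:BCDM}
Let $U\subset\R^3$ be bounded and open, and let $u_k\in SBD(U)$ satisfy
\[
\sup_k\Big(\|u_k\|_{L^1}+|E^ju_k|(U)+\|e(u_k)\|_{L^2}+\Hh^2(J_{u_k})\Big)<\infty .
\]
Then a subsequence converges in $L^1_{\rm loc}(U)$ to some $u\in SBD(U)$. Along this subsequence $e(u_k)\rightharpoonup e(u)$ in $L^2$, $E^ju_k\rightharpoonup^*E^ju$ as measures, and $\Hh^2(J_u)\le\liminf_k\Hh^2(J_{u_k})$.
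\end{theorem}

\begin{thebibliography}{99}

\bibitem{AMK} H. Ab\'e, T. Mura and L. M. Keer. Growth rate of a penny-shaped crack in hydraulic fracturing of rocks. \emph{J. Geophys. Res.} 81 (1976), 5335--5340.

\bibitem{Al} S. Almi. Quasi-static hydraulic crack growth driven by Darcy's law. \emph{Adv. Calc. Var.} 11 (2018), 161--191.

\bibitem{ADMT} S. Almi, G. Dal Maso and R. Toader. Quasi-static crack growth in hydraulic fracture. \emph{Nonlinear Anal.} 109 (2014), 301--318.

\bibitem{ACDM} L. Ambrosio, A. Coscia and G. Dal Maso. Fine properties of functions with bounded deformation. \emph{Arch. Rational Mech. Anal.} 139 (1997), 201--238.

\bibitem{BCDM} G. Bellettini, A. Coscia and G. Dal Maso. Compactness and lower semicontinuity properties in $SBD(\Omega)$. \emph{Math. Z.} 228 (1998), 337--351.

\bibitem{BD} A. Bonnet and G. David. Cracktip is a global Mumford--Shah minimizer. \emph{Ast\'erisque} 274 (2001).

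\bibitem{BCY} B. Bourdin, C. Chukwudozie and K. Yoshioka. A variational approach to the numerical simulation of hydraulic fracturing. SPE Annual Technical Conference and Exhibition, paper SPE 159154, 2012.

\bibitem{CVG} M. Caroccia and N. Van Goethem. Damage-driven fracture with low-order potentials: asymptotic behavior, existence and applications. arXiv:1712.08556.

\bibitem{CC} A. Chambolle and V. Crismale. Phase-field approximation for a class of cohesive fracture energies with an activation threshold. arXiv:1812.05301.

\bibitem{FI} M. Focardi and F. Iurlano. Asymptotic analysis of Ambrosio--Tortorelli energies in linearized elasticity. \emph{SIAM J. Math. Anal.} 46 (2014), 2936--2955.

\bibitem{FM} G. A. Francfort and J.-J. Marigo. Revisiting brittle fracture as an energy minimization problem. \emph{J. Mech. Phys. Solids} 46 (1998), 1319--1342.

\bibitem{Ge} R. K. Getoor. First passage times for symmetric stable processes in space. \emph{Trans. Amer. Math. Soc.} 101 (1961), 75--90.

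\bibitem{GE} R. V. Goldstein and V. M. Entov. \emph{Qualitative Methods in Continuum Mechanics}. Longman, 1994.

\bibitem{HL} J. Haddad and M. Ludwig. Affine fractional Sobolev and isoperimetric inequalities. arXiv:2207.06375.

\bibitem{HW} M. K. Hubbert and D. G. Willis. Mechanics of hydraulic fracturing. \emph{Trans. AIME} 210 (1957), 153--168.

\bibitem{LLN} C. Labourie, A. Lemenant and M. Nahon. Regularity of planar Griffith minimizers with connected cracks through a monotonicity formula. arXiv:2611.09562.

\bibitem{LL} E. H. Lieb and M. Loss. \emph{Analysis}, second edition. American Mathematical Society, 2001.

\bibitem{Sa} R. A. Sack. Extension of Griffith's theory of rupture to three dimensions. \emph{Proc. Phys. Soc.} 58 (1946), 729--736.

\bibitem{San} L. A. Santal\'o. \emph{Integral Geometry and Geometric Probability}. Addison-Wesley, 1976.

\bibitem{SD} A. A. Savitski and E. Detournay. Propagation of a penny-shaped fluid-driven fracture in an impermeable rock: asymptotic solutions. \emph{Int. J. Solids Struct.} 39 (2002), 6311--6337.

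\bibitem{Sh} V. A. Sharafutdinov. \emph{Integral Geometry of Tensor Fields}. VSP, 1994.

\bibitem{Sn} I. N. Sneddon. The distribution of stress in the neighbourhood of a crack in an elastic solid. \emph{Proc. Roy. Soc. London A} 187 (1946), 229--260.

\bibitem{We} C. Wensrich, S. Holman, W. Lionheart, V. Luzin, D. Cuskelly, O. Kirstein and F. Salvemini. Well-posedness and trivial solutions to inverse eigenstrain problems. arXiv:2502.14873.

\end{thebibliography}

\end{document}
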